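\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Minimizers for inextensible plates and ribbons]
{Minimizers for inextensible plates and ribbons are piecewise analytic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study minimizers of the Kirchhoff energy and of the constrained von K\'arm\'an energy for a plate held by finitely many rigid grips. On every piecewise smooth domain their curvature is locally bounded. If the boundary is piecewise analytic, they are real analytic outside finitely many segments. Minimizing ribbons of any width, including the M\"obius band, have no flat regions and finitely many inflection rulings. They are of class $W^{2,p}$ for $p<5$ and $C^{1,\gamma}$ for $\gamma<2/3$ up to the boundary, and both exponents are sharp.
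\end{abstract}

\maketitle

\section{Introduction}

A thin sheet bends much more easily than it stretches. Among the plate theories derived from three-dimensional elasticity by Friesecke, James, and M\"uller \cite{FJM}, two are inextensible. In both, one minimizes
$$
E(y)=\frac12\int_S Q_2(\Pi_y)\,dx
$$
on a planar domain $S$, where $Q_2$ is a positive definite quadratic form on symmetric matrices:
\begin{itemize}
\item[({\em K})] in the Kirchhoff theory, $y\in W^{2,2}(S;\R^3)$ is an isometric immersion and $\Pi_y$ is its second fundamental form;
\item[({\em CvK})] in the constrained von K\'arm\'an theory, $y\in W^{2,2}(S)$ satisfies $\det\nabla^2y=0$, and $\Pi_y=\nabla^2y$.
\end{itemize}

Freddi, Hornung, Mora, and Paroni computed the $\Gamma$-limits of these energies on a strip of vanishing width, see \cite{FHMP16,FHMP22} for ({\em K}) and \cite{FHMP18} for ({\em CvK}). Such limits give the energy of a narrow ribbon, but not the shape of a minimizer at a given width. This question goes back to the work of Sadowsky \cite{Sa} and Wunderlich \cite{Wu} on the M\"obius band. Sadowsky argued that the band contains a flat triangle. The computations in \cite{KSH,SH07,SH15} show nearly flat triangles, and isolated points of the edge where the curvature concentrates. They presuppose that a solution consists of finitely many smooth pieces. An admissible deformation can be much worse: its curvature is only square integrable, and it may have infinitely many flat regions separated by a Cantor set of rulings.

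The closest earlier result is the partial regularity theorem of Hornung \cite{Ho11}. He derived the Euler--Lagrange equations of ({\em K}) on smooth domains. He proved that minimizers are $C^3$ outside a set $\Sigma$, which comes from the rulings that are tangent to the boundary, end on its clamped part, or bound flat regions. They are $C^\infty$ outside a further set $\Sigma_0$ of rulings with zero curvature, near which he found the scaling of the solution. The flat regions were studied further by Dall'Acqua and Hornung \cite{DH}, and the M\"obius band by Bartels and Hornung \cite{BH}. Eberhard and Hornung \cite{EH} showed that singularities do occur. As far as we know, it has remained open whether the curvature is bounded near $\Sigma$, and whether singular rulings can accumulate.

We settle both questions, for ({\em K}) and for ({\em CvK}). For a plate held by rigid grips we prove the following.
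\begin{itemize}
\item A minimizing ribbon has finitely many singular rulings, and we find its optimal regularity up to the boundary (Theorem~\ref{ribbon} and Proposition~\ref{sharp}).
\item On any piecewise smooth domain minimizers are $C^{1,1}_{\rm loc}$, which is optimal (Theorem~\ref{bound}).
\item On any piecewise analytic domain the whole singular set lies in finitely many segments (Theorem~\ref{main}). The domain need not be convex or simply connected.
\end{itemize}
As in \cite{Ho11}, there are no body forces, and self-intersections are allowed.

Integrating the energy along the rulings is a classical idea \cite{Ma,Wu}, made rigorous in \cite{Pa,Ho11}. We describe a ruling by its two endpoints. The energy then involves the logarithmic mean of their speeds, and Pontryagin's principle gives a form of Hornung's equations with two non-negative multipliers, one for each endpoint. The main new steps are the proof that every zero of the bending moment is simple (Lemma~\ref{zeros}), and the analysis of rulings that become tangent to the boundary.

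Section~\ref{statements} contains the setting and the results, and Section~\ref{proofs} the proofs.

\section{Inextensible plates and ribbons}\label{statements}

Let $S\subset\R^2$ be a bounded Lipschitz domain whose boundary consists of finitely many compact regular $C^\infty$ arcs, called {\em edges}. Their endpoints are the {\em corners}. We say that $S$ is piecewise analytic if the edges are real analytic, endpoints included. Let $\Gamma$ be a union of edges; the other edges are {\em free}. A {\em minimizer} is a map $y$, admissible for ({\em K}) or ({\em CvK}), that has the least energy among the admissible maps with the same traces of $y$ and $\nabla y$ on $\Gamma$. The grips are {\em rigid} if $\nabla y$ is constant on each component of $\Gamma$.

We use the following known facts \cite{Pa,MP,Ho11b}. An admissible map is $C^1$ on $\overline S$ away from the corners. Call a point of $S$ {\em flat} if $\nabla y$ is constant near it. Through every other point passes exactly one open segment in $S$, with endpoints on $\partial S$, on which $\nabla y$ is constant. These segments, the {\em rulings}, are pairwise disjoint and contain no flat points. We write $f\asymp h$ if $f/h$ lies between two positive constants.

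\subsection{Ribbons}

Let $S_\e=(0,\ell)\times(-\e/2,\e/2)$, with $\e$ not necessarily small. In a {\em clamped ribbon} the two short sides are rigid grips. For the {\em M\"obius band} we minimize ({\em K}) on $S_\e$, with isotropic $Q_2$, among the $W^{2,2}_{\rm loc}$ isometric immersions of $\R\times(-\e/2,\e/2)$ such that $y(x_1+\ell,-x_2)=y(x)$.

\begin{theorem}\label{ribbon}
Let $y$ be a non-affine minimizer for a clamped ribbon or for the M\"obius band.
\begin{enumerate}
\item[(i)] There are no flat points. Outside finitely many {\rm inflection rulings}, $y$ is analytic up to the long sides and $\nabla^2y\ne0$. The trace of $\Pi_y$ changes sign across each inflection ruling. For the M\"obius band their number is odd.
\item[(ii)] At an inflection ruling either $y$ is analytic up to the long sides, or the curvature is unbounded near exactly one endpoint $x_0$. In the second case $|\nabla^2y|\asymp s^{-1/3}|\log s|^{1/3}$ at the boundary points at small distance $s$ from $x_0$.
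\item[(iii)] $y\in W^{2,p}(S_\e)\cap C^{1,\gamma}(\overline S_\e)$ for all $p<5$ and $\gamma<2/3$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{sharp}
In both theories, for all $\ell$, $\e$, and $Q_2$, there is a minimizing clamped ribbon that belongs neither to $W^{2,5}(S_\e)$ nor to $C^{1,2/3}(\overline S_\e)$. In particular, it is not in $W^{3,2}(S_\e)$.
\end{proposition}

\subsection{General plates}

If the grips are rigid we set $S'=S$. For arbitrary boundary data, $S'$ denotes any open subset of $S$ that meets no ruling ending on $\Gamma$. Such a restriction is needed because these rulings carry the roughness of the data into the plate.

\begin{theorem}\label{bound}
For every minimizer $y$ there is a constant $C$ such that
$$
|\nabla^2y(x)|\le \frac{C}{\dist(x,\partial S)}\qquad\text{for a.e. }x\in S'.
$$
\end{theorem}

\begin{theorem}\label{main}
Let $S$ be piecewise analytic. Every minimizer is real analytic in $S'$ outside finitely many segments. If the grips are rigid, the set of flat points has finitely many components. If, in addition, $S$ is strictly convex, then $y\in W^{2,p}(S)\cap C^{1,\gamma}(\overline S)$ for all $p<5$ and $\gamma<2/3$.
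\end{theorem}

\begin{remark}
Minimizers with rigid grips need not be $C^2$. Consider ({\em K}) with $Q_2=|\cdot|^2$, $S=(-2,2)\times(0,1)$, and $\Gamma=\partial S\cap\{|x_1|\ge1\}$. Let $y$ be affine on each side of $\{|x_1|<1\}$ and bend this part into a circular cylinder of angle $\pi/2$, with rulings parallel to $e_2$. Competitors are $1$-Lipschitz, so they agree with $y$ for $|x_1|\ge1$. Their normal turns by at least $\pi/2$ along each horizontal line. By the Cauchy--Schwarz inequality, $y$ is a minimizer.
\end{remark}

\section{Proofs}\label{proofs}

We write the proofs for ({\em K}). Let $G=SE(3)$, with Lie algebra $\g$. For an affine function $d$ on $\R^2$, let $X_d\in\g$ be the velocity field $(x,x_3)\mapsto(-x_3\nabla d,d(x))$. If $d$ is the signed distance from a line, $X_d$ is the unit rotation about that line. For ({\em CvK}) one takes as $G$ and $\g$ the additive group of affine functions, with $X_d=d$. All brackets then vanish, and the arguments are the same.

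Throughout, $y$ is a minimizer. Two observations are used repeatedly. First, a ruling cannot cross a segment on which $\nabla y$ is constant, since rulings with other values of $\nabla y$ accumulate on it. Second, if a ruling and a free arc of $\partial S$ bound a Jordan domain in $S$ (a {\em cap}), then $y$ is affine there, since otherwise flattening the cap lowers the energy.

\medskip
Let $A:[0,a_1]\to\partial S$ and $B:[0,b_1]\to\partial S$ be disjoint subarcs of free edges, parametrized by arclength. For $z=(a,b)$ let $L(z)$ be the open chord from $A(a)$ to $B(b)$, with length $l(z)$ and unit normal $\nu(z)$. Put
$$
s_A=A'\cdot\nu,\qquad s_B=B'\cdot\nu,\qquad d_z(x)=(x-A(a))\cdot\nu,\qquad X(z)=X_{d_z}.
$$
Differentiating $d_z(A(a))=d_z(B(b))=0$ and $|\nu|=1$ gives
\begin{equation}\label{dd}
\partial_ad_z=-s_A\varphi_A,\qquad \partial_bd_z=-s_B\varphi_B .
\end{equation}
Here $\varphi_A$ is affine, constant in the direction $\nu$, equal to $1$ at $A(a)$ and to $0$ at $B(b)$, and $\varphi_B=1-\varphi_A$.

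A Jordan domain $P\subset S$ bounded by $A$, $B$, $L(0,0)$, and $L(a_1,b_1)$ is a {\em corridor} if all the chords $L(z)$ lie in $\overline P\cap S$ and have $s_A,s_B>0$, and $\nabla y$ is constant on each of the two end chords. It is {\em bent} if $y$ is not affine on it.

The logarithmic mean
$$
\M(\xi,\eta)=\frac{\xi-\eta}{\log\xi-\log\eta}=\int_0^1\xi^{1-s}\eta^s\,ds=\Big(\int_0^1\frac{dr}{(1-r)\xi+r\eta}\Big)^{-1}
$$
is concave and $1$-homogeneous on $[0,\infty)^2$, and vanishes on the axes. The second formula shows that $\partial_1\M$ is a function of $\eta/\xi$ which has positive derivative and ranges from $0$ to $\infty$. It also gives $\partial_1\M\ge\M/(2\max\{\xi,\eta\})$. Symmetric statements hold for $\partial_2\M$. As $\rho\to0$,
\begin{equation}\label{logs}
\M(\rho,1)\sim\partial_2\M(\rho,1)\sim\frac1{|\log\rho|},\qquad \partial_1\M(\rho,1)\sim\frac1{\rho\log^2\rho}.
\end{equation}
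For $v=(v_a,v_b)\in[0,\infty)^2$ we set
$$
V_A=s_Av_a,\qquad V_B=s_Bv_b,\qquad \Lambda(z,v)=\frac{\M(V_A,V_B)}{l\,Q_2(\nu\otimes\nu)} .
$$
In a corridor, Euler's identity gives $|\partial_z\Lambda|\le C\Lambda$.

\begin{lemma}\label{reduction}
In a corridor $P$ there are a path $z(t)$, $t\in[0,T]$, from $(0,0)$ to $(a_1,b_1)$ with $v:=\dot z\ge0$ and $v_a+v_b=1$, a function $k\in L^2(0,T)$, and a solution $g:[0,T]\to G$ of $\dot g=k\,gX(z)$, such that $y$ agrees to first order with $g(t)$ on $L(z(t))$. At the point $\Phi(t,r)=(1-r)A(a(t))+rB(b(t))$,
\begin{equation}\label{Pi}
\Pi_y=\frac kV\,\nu\otimes\nu,\qquad V=(1-r)V_A+rV_B .
\end{equation}
The energy in $P$ is $\int_0^Tk^2/(2\Lambda(z,v))\,dt$, with $0/0=0$. Conversely, any absolutely continuous non-decreasing path and any $k$ for which this integral is finite, and which give the same end values of $z$ and $g$, define a competitor with this energy in $P$.
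\end{lemma}

\begin{proof}
The rulings in $P$ end on $A\cup B$. Those joining $A$ to $B$, together with the end chords, correspond to a closed, totally ordered set of points $z$. In a gap between two consecutive ones every ruling cuts off a cap. So $\nabla y$ takes there only the countably many values that it has at flat points, and by continuity it is constant. We obtain the path by joining the ends of each gap with a segment. For close times $t<t'$, transversality gives
\begin{equation}\label{dist}
d_{z(t)}(\Phi(t',r))\asymp(1-r)\big(a(t')-a(t)\big)+r\big(b(t')-b(t)\big).
\end{equation}
Hence $\Phi$ is locally bi-Lipschitz for $0<r<1$, and $g\in W^{1,2}$. Differentiating $y(\Phi)=g(t)\Phi$ in $t$ shows that the field $g^{-1}\dot g$ vanishes on the chord, so it equals $kX(z)$ for some $k$. The identity $d_{z(t)}(x)=0$ gives $\nabla t=\nu/V$, and the Jacobian of $\Phi$ is $lV$. Both formulas follow. For the converse, reparametrize so that $v_a+v_b=1$, define the map by $\Phi\mapsto g\Phi$, and repeat the computation.
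\end{proof}

Given $W\in\g^*$, which represents a force and a torque, we define a functional on affine functions by $m(t)[d]=W(\Ad_{g(t)}X_d)$, and we set
$$
\mu=m[d_z],\qquad \alpha=m[\partial_ad_z],\qquad\beta=m[\partial_bd_z].
$$
Thus $\mu$ is the moment of $W$ about the deformed chord. Since $[X(z),X(z)]=0$,
\begin{equation}\label{mudot}
|\dot m|\le C|k|,\qquad \dot\mu=\alpha v_a+\beta v_b .
\end{equation}

\begin{lemma}\label{nondeg}
If $\mu=\alpha=\beta=0$ on a subset of $\{k\ne0\}$ of positive measure, then $W=0$.
\end{lemma}

\begin{proof}
By \eqref{dd}, $m=0$ on that set, which suffices for ({\em CvK}). At a.e.\ point of the set we also have $\dot m=0$, so $W\circ\Ad_g$ annihilates all $X_d$ and all $[X(z),X_d]$. Take the chord as the $x_1$-axis. These fields span the rotations about the three axes and the translations along $e_2$ and $e_3$. Hence, if $W\ne0$, it is a single force whose line of action contains $g(t)L(z(t))$. Then $\Ad_gX(z)$ takes at most two values on the set. Its derivative $\Ad_g(v_a\partial_aX+v_b\partial_bX)$ vanishes a.e.\ there, which contradicts \eqref{dd}.
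\end{proof}

\begin{lemma}\label{EL}
In a bent corridor there are a unique $W\in\g^*$ and a Lipschitz map $\lambda=(\lambda_a,\lambda_b)$ such that, for a.e.\ $t$,
\begin{gather}
k=\mu\Lambda,\qquad \dot\lambda_a=k\alpha+\tfrac12\mu^2\partial_a\Lambda,\qquad \dot\lambda_b=k\beta+\tfrac12\mu^2\partial_b\Lambda,\label{adj}\\
\lambda\cdot v'\ge\tfrac12\mu^2\Lambda(z,v')\quad\text{for all }v'\ge0,\text{ with equality for }v'=v.\label{max}
\end{gather}
\end{lemma}

\begin{proof}
Write $k=\psi\Lambda$ and regard $(\psi,v)\in\R\times[0,\infty)^2$ as a control. By Lemma~\ref{reduction} it minimizes $\frac12\int_0^T\psi^2\Lambda$ subject to $\dot z=v$ and $\dot g=\psi\Lambda\,gX(z)$, with fixed ends. Admissible paths stay in $[0,a_1]\times[0,b_1]$ automatically, and the data extend smoothly in $z$ to a neighbourhood. They are continuous in the control, and Lipschitz in the state with constant $C(|\psi|+\psi^2)\M(v)$, which is integrable along the minimizer. These are the hypotheses of Pontryagin's principle in the form \cite[Theorem~22.26]{Cl}. (To work in a space of matrices, replace the end condition by the locally equivalent one that $g(T)$ lies in an affine complement of the tangent space of $G$.)

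The costate of $g$, translated to the identity from the right, is a constant $W\in\g^*$. We obtain $(\lambda_0,W,\lambda)\ne0$, with $\lambda_0\in\{0,1\}$, such that for a.e.\ $t$ the control maximizes
$$
H=\big(\psi\mu-\tfrac12\lambda_0\psi^2\big)\Lambda(z,v)-\lambda\cdot v,
$$
and $\dot\lambda=\partial_zH$. By homogeneity in $v$ the maximum is $0$.

Suppose that $\lambda_0=0$. Then $\mu\equiv0$, $\lambda\ge0$, and $\lambda\cdot v=0$. On $\{k\ne0\}$ both components of $v$ are positive, so $\lambda=0$ and $k(\alpha,\beta)=\dot\lambda=0$ a.e.\ there. Lemma~\ref{nondeg} gives $W=0$, and then $\lambda\equiv0$, a contradiction. So $\lambda_0=1$, and \eqref{adj}, \eqref{max} follow. These relations determine $\mu$ and $\lambda$, and then $\alpha$ and $\beta$, a.e.\ on $\{k\neq0\}$. By Lemma~\ref{nondeg} they determine $W$.
\end{proof}

The inequality in \eqref{max} holds for all $t$ by continuity. Where $\mu\ne0$, both components of $\lambda$ are positive, because $\M(1,\cdot)$ is unbounded. Both components of $v$ are positive too, because $\M$ has infinite slope at the axes. Thus
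\begin{equation}\label{lam}
\lambda=\tfrac12\mu^2\partial_v\Lambda(z,v)\qquad\text{where }\mu\ne0 .
\end{equation}
From \eqref{max}, \eqref{lam}, and the lower bound on the derivatives of $\M$ we get
\begin{equation}\label{ineq}
\mu^2\le C(\lambda_a+\lambda_b),\qquad\lambda\cdot v\le C\mu^2,\qquad\mu^2\Lambda\le C\min\{\lambda_a,\lambda_b\}.
\end{equation}

\begin{lemma}\label{zeros}
In a bent corridor $\mu$ has finitely many zeros. At each zero $t_0$, up to exchanging $A$ and $B$,
$$
\text{either}\quad{\rm(I)}\ \ \lambda_a=0<\lambda_b,\ \alpha\ne0,\qquad\text{or}\quad{\rm(II)}\ \ \lambda_a=\lambda_b=0,\ \alpha\beta>0.
$$
Near $t_0$, $\dot\mu$ has the sign of $\alpha(t_0)$ and is bounded away from zero.
\end{lemma}

\begin{proof}
Let $\mu(t_0)=0$. By \eqref{ineq}, some component of $\lambda(t_0)$ vanishes. We show that in two situations $\mu\equiv0$ near $t_0$.

Suppose first that $\lambda_a(t_0)=\alpha(t_0)=0$, and put $B_0=B(b(t_0))$. By \eqref{dd}, $m(t_0)$ annihilates the affine functions vanishing at $B_0$, so $m(t_0)[d]=c\,d(B_0)$ for some $c\in\R$. By \eqref{mudot} and $|k|\le C|\mu|$,
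$$
|\mu(t)-c\,d_{z(t)}(B_0)|+|\alpha(t)-c\,\partial_ad_{z(t)}(B_0)|\le C|t-t_0|\sup|\mu|,
$$
where the supremum is taken between $t_0$ and $t$. Now $|d_{z(t)}(B_0)|\asymp|b(t)-b(t_0)|$, and the latter is monotone on each side of $t_0$. Moreover $|\partial_ad_{z(t)}(B_0)|\le C|b(t)-b(t_0)|$. It follows that $|\mu|\asymp|c|\,|b(t)-b(t_0)|$ and $|\alpha|\le C|\mu|$ near $t_0$. By \eqref{adj} and \eqref{ineq},
$$
|\dot\lambda_a|\le C\mu^2\Lambda\le C\lambda_a .
$$
Gronwall's lemma gives $\lambda_a\equiv0$, and hence $\mu\equiv0$, near $t_0$.

Suppose next that $\lambda(t_0)=0$ and $\alpha\beta<0$ at $t_0$. Let $N=|\beta|\lambda_a+|\alpha|\lambda_b$. Since $|\beta|\alpha+|\alpha|\beta=0$, the terms containing $k$ in \eqref{adj} cancel, and
$$
|\dot N|\le C(\lambda_a+\lambda_b+\mu^2)\le CN .
$$
So $N\equiv0$ and $\mu\equiv0$ near $t_0$.

Only (I) and (II) remain. In case (I) we have $v_b\le C\mu^2$ by \eqref{ineq}. In both cases the claim on $\dot\mu$ follows from \eqref{mudot}, so the zero is isolated. The set of non-isolated zeros is therefore open and closed. It is empty because $k\not\equiv0$.
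\end{proof}

In particular, in a bent corridor every chord $L(z(t))$ is a ruling, and $a$ and $b$ are strictly increasing. The inflection rulings are those with $\mu=0$.

\begin{lemma}\label{reg}
In a bent corridor $P$, the map $y$ is smooth up to $A$ and $B$ where $\mu\ne0$. If $A$ and $B$ are analytic, it is analytic there and near the zeros of type {\rm(II)}. Moreover $y\in W^{2,p}(P)\cap C^{1,\gamma}(\overline P)$ for $p<5$ and $\gamma<2/3$. At a zero of type {\rm(I)} the curvature blows up as in Theorem~\ref{ribbon}--(ii), and $y$ is neither $W^{2,5}$ nor $C^{1,2/3}$.
\end{lemma}

\begin{proof}
Where $\mu\ne0$, \eqref{lam} gives $v$ as a smooth positive function of $z$ and $\rho=\lambda_a/\lambda_b$. So $(z,g,\lambda)$ solves a smooth system of ODEs, and $\Phi$ is a diffeomorphism up to $r=0,1$. If $A$ and $B$ are analytic, so is the system.

Let $t_0$ be of type (II). Then $\dot\lambda=k\,((\alpha,\beta)+O(\mu))$, and $k$ has a fixed sign on each side of $t_0$. Hence $\rho\to\rho_0:=\alpha(t_0)/\beta(t_0)$, and the curvature is bounded. Write $\lambda_b=\mu^2\omega(z,\rho)$, so that $\Lambda=2\omega(\rho v_a+v_b)$ by \eqref{max}. Take $\mu$ as the independent variable and put $\zeta=(t,z,g)$. Then \eqref{adj} gives
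$$
\mu\frac{d\rho}{d\mu}=\frac{\Lambda(\alpha-\rho\beta)+\frac12\mu(\partial_a\Lambda-\rho\,\partial_b\Lambda)}{\omega\,(\alpha v_a+\beta v_b)}=:-2(\rho-\rho_0)+F_1(\mu,\rho,\zeta),\qquad\frac{d\zeta}{d\mu}=F_2(\mu,\rho,\zeta),
$$
where $F_1=\partial_\rho F_1=0$ at $t_0$. Consequently
$$
\rho(\mu)=\rho_0+\int_0^1sF_1\big(s\mu,\rho(s\mu),\zeta(s\mu)\big)\,ds,\qquad\zeta(\mu)=\zeta(0)+\int_0^\mu F_2 .
$$
Near the initial values the right-hand side is a contraction for the norm $\|\rho\|_\infty+K\|\zeta\|_\infty$, if $K$ is large and the interval is small. For analytic data it is also a contraction on holomorphic functions in a small disc. So the solution is analytic.

Finally let the zero be of type (I), and shift time so that $t_0=0$. Then $|\mu|\asymp|t|$ and $\lambda_b\asymp1$. By \eqref{lam} and \eqref{logs}, $v_b\log^2v_b\asymp t^2$. Thus
$$
v_b\asymp\frac{t^2}{\log^2|t|},\qquad|k|\asymp\frac{|t|}{|\log|t||},\qquad s:=|b(t)-b(0)|\asymp\frac{|t|^3}{\log^2|t|}.
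$$
By \eqref{Pi} the curvature is bounded away from $B$, and on $B$ it is comparable to $|k|/v_b\asymp s^{-1/3}|\log s|^{1/3}$. For $p>2$, the integral of $|\nabla^2y|^p$ near the ruling is comparable to
$$
\int|k|^pv_b^{2-p}\,dt\asymp\int|t|^{4-p}\,|\log|t||^{p-4}\,dt,
$$
which is finite exactly for $p<5$. Between two chords $\nabla y$ changes by at most $C\int|k|$, while their distance is at least $c\int v_b$ by \eqref{dist}. For $\gamma<2/3$ we have $kv_b^{-\gamma}\in L^{1/(1-\gamma)}$, so H\"older's inequality gives $\int|k|\le C(\int v_b)^\gamma$. On the other hand, along $B$ the change of $\nabla y$ between the times $0$ and $t$ is comparable to $s^{2/3}|\log s|^{1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ribbon}]
Extend a clamped ribbon affinely beyond its short sides. Then $S_\e$ is a bent corridor, and Lemmas~\ref{zeros} and~\ref{reg} apply. For the M\"obius band $y$ is bounded, so rulings exist and none is a whole line. The region between a ruling and its image under $x\mapsto(x_1+\ell,-x_2)$ is a bent corridor, and competitors in it extend to the band. Cutting along two different rulings gives the assertions everywhere. The identification reverses the normal, and hence the sign of the trace of $\Pi_y$. So the number of sign changes is odd.
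\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
In the corridor $S_\e$ fix a smooth path with $v>0$ along which $\nu$ is not constant, and a bounded $k_0$ with $\int k_0\nu\,dt=e_2$. Let $y^\delta$ be the map given by $g(0)={\rm id}$ and $k=\delta k_0$. By the direct method there is a map $y$ of least energy with the traces of $y^\delta$ and $\nabla y^\delta$ on the left side, and the trace of $\nabla y^\delta$ on the right side. It is a minimizing clamped ribbon. Its energy is $O(\delta^2)$, so $\|k\|_{L^1}=O(\delta)$, and the condition on the right side gives $\int k\nu\,dt=\delta e_2+O(\delta^2)$. Since $\nu\cdot e_1\ge c>0$ for all chords, $k$ must change sign if $\delta$ is small.

The right side is free to translate. In the proof of Lemma~\ref{EL}, the transversality condition therefore says that $W$ vanishes on translations, so $m[1]=0$. By \eqref{dd}, $\alpha/s_A+\beta/s_B=0$. Thus all zeros of $\mu$ are of type (I), and Lemma~\ref{reg} applies.
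\end{proof}

We turn to general domains. Let $\mathcal U$ be the union of all bent corridors, and call its components {\em families}. A family is swept by rulings whose endpoints move strictly monotonically along free edges. Its boundary in $S$ is therefore contained in two limit segments. By the uniqueness in Lemma~\ref{EL}, a family has a single $W$, which changes sign with the direction of sweeping.

\begin{lemma}\label{carried}
We have $\nabla^2y=0$ a.e.\ in $S'\setminus\mathcal U$.
\end{lemma}

\begin{proof}
Near a non-flat point choose a segment transversal to the rulings, parametrized by $t$, on which $\nabla y$ is of class $W^{1,2}$. Let $\kappa(t)$ be the modulus of the derivative of $\nabla y$ along it. Let $K$ be the closed set of those $t$ at which the segment meets a ruling $L_t$, and let $d_t$ be the signed distance from the line of $L_t$. As rulings do not cross, $d_t$ is Lipschitz in $t\in K$. Put $V_t=-\partial_td_t$. As in Lemma~\ref{reduction}, $|\nabla^2y|=\kappa/|V_t|$ on $L_t$, and the area element is $|V_t|\,dt\,d\mathcal H^1$. So
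$$
\int_K\kappa^2\int_{L_t}|V_t|^{-1}\,d\mathcal H^1dt<\infty .
$$
Hence, for a.e.\ $t$ with $\kappa(t)\neq0$, the affine function $V_t$ does not vanish at the endpoints of $L_t$. For a.e.\ such $t$ these are not corners, because $V_t(x)=0$ a.e.\ on $\{t:d_t(x)=0\}$ for each fixed $x$.

Outside a set of arbitrarily small measure, $t\mapsto d_t$ agrees with a $C^1$ map. For an edge $A$, the equation $d_t(A(a))=0$ then defines $t$ locally as a $C^1$ function of $a$ wherever $V_t(A(a))\ne0$. Tangencies are its critical points. By Sard's lemma, a.e.\ ruling with $\kappa\ne0$ is transversal at both ends.

If both ends are free and $t$ is a density point of $K$, then $L_t$ lies in the corridor between two nearby rulings, and so in $\mathcal U$. Rulings ending on $\Gamma$ meet $S'$ only if the grips are rigid. Then $\nabla y$ takes finitely many values on those that avoid the corners, and $\nabla^2y=0$ a.e.\ on their union.
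\end{proof}

\begin{lemma}\label{compensate}
In a bent corridor, for small $Y\in\g$, one can replace $g(T)$ by $e^Yg(T)$, keeping $g(0)$, with a change of energy $W(Y)+O(|Y|^2)$.
\end{lemma}

\begin{proof}
Consider smooth variations $(\delta k,\delta z)$ supported in an interval where $\mu\ne0$. The derivative of $Y$ is $\int\Ad_g(\delta k\,X+k\,\partial_zX\,\delta z)\,dt$. It is onto, because a functional annihilating its range vanishes by Lemma~\ref{nondeg}. By \eqref{adj} and \eqref{lam}, the derivative of the energy is $W$ applied to the derivative of $Y$. Restrict to a subspace of dimension $\dim\g$ and use the inverse function theorem.
\end{proof}

\begin{lemma}\label{accumulate}
Every sequence of distinct rulings in $\mathcal U$ has a subsequence $L(z_j)$, with respect to two disjoint subarcs $A$, $B$ of free edges, such that both components of $z_j$ decrease strictly to $0$. The union $U$ of the regions between $L(z_1)$ and $L(z_j)$ lies in $S$. All families meeting $U$, swept in the direction of increasing $z$, have the same $W$.
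\end{lemma}

\begin{proof}
Distinct rulings in $\mathcal U$ have distinct endpoints, so we may assume that both endpoints converge strictly monotonically along free edges. The two limits differ, since a very short ruling would cut off a cap, and $\mathcal U$ contains no flat points. If we start late in the sequence, two rulings and the arcs between them bound a Jordan domain too thin to contain a component of $\R^2\setminus\overline S$. This domain therefore lies in $S$. Given two disjoint bent corridors in $U$, move the region between them by $e^Y$ and apply Lemma~\ref{compensate} in both. The energy changes by $(W_1-W_2)(Y)+O(|Y|^2)$, so $W_1=W_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
By Lemma~\ref{accumulate} only finitely many values of $|W|$ occur, so $\mu$ is bounded on $\mathcal U$. Since $V\ge\min\{r,1-r\}\M(V_A,V_B)$, formulas \eqref{Pi} and \eqref{adj} give
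$$
|\nabla^2y|=\frac{|\mu|\Lambda}V\le\frac{C}{l\min\{r,1-r\}}\le\frac C{\dist(\cdot,\partial S)}\qquad\text{in }\mathcal U .
$$
Lemma~\ref{carried} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We claim that there are finitely many families, and finitely many inflection rulings in them. Lemmas~\ref{reg} and~\ref{carried} then give the first two assertions. In a strictly convex domain the limit segments of a family are transversal chords, so each family is a corridor and the last assertion follows as well.

If the claim fails, we apply Lemma~\ref{accumulate} to rulings from distinct families, or to distinct inflection rulings. We reach a contradiction by showing that the rulings of $U$ close to $L(0)$ form a single family, on which $\mu\ne0$.

\smallskip\noindent{\em Step 1: setting.} Choose coordinates with $A(0)=0$ and $B(0)=(l_0,0)$, such that the $L(z_j)$ approach $L(0)$ from above, and let $\nu$ point upwards. Write the line of a chord as $x_2=u+\theta x_1$, and put $w=u+\theta l_0$ and $h=u+w$. From now on, rulings are those of $U$ that join $A$ to $B$. They have $s_A,s_B\ge0$, they are ordered by height on their common range of $x_1$, and they lie above $L(0)$. Hence $h$ is positive and increasing, $|\theta|\le Ch$, and $u,w\ge-o(h)$ as $z\to0$.

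There is $\vartheta\in(0,1)$ such that, for each $\eta>0$ and for rulings with $z$ small enough,
\begin{equation}\label{key}
u\ge\eta h\ \Longrightarrow\ s_A\ge c_\eta h^\vartheta,\qquad w\ge\eta h\ \Longrightarrow\ s_B\ge c_\eta h^\vartheta .
\end{equation}
Indeed, write $A=(A_1,A_2)$. If $u\ge\eta h$, then $A_2=u+\theta A_1\ge\eta h/2$. By analyticity $A_2'\ge cA_2^\vartheta$, while $s_A=A_2'+O(h)$.

After shortening, each of the arcs is straight or has non-zero curvature away from its initial point. A chord starting on such an arc cannot touch it tangentially at another point. So a limit of rulings with $z\ne0$ is a ruling. As in Lemma~\ref{reduction}, $y$ is affine in the gaps. We fill them with monotone paths, whose chords need not lie in $S$, and use the parameter $t=a+b$. By Lemma~\ref{carried}, applied along a suitable vertical segment, $g$ is absolutely continuous and $\dot g=k\,gX(z)$, where $k=\mu\Lambda$ in the families and $k=0$ elsewhere. In the families, $\dot u=V_A+o(\dot h)$ and $\dot w=V_B+o(\dot h)$, so $\Lambda\le C\dot h$. Put $\mu_0(z)=m(0)[d_z]$, and let $M(t)$ be the supremum of $|\mu_0|$ over the rulings up to time $t$. By \eqref{mudot}, for small $t$,
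\begin{equation}\label{frozen}
|m(t)-m(0)|\le C\int_0^t|k|\le ChM .
\end{equation}

Suppose that we change $(z,k)$ to $(\tilde z,\tilde k)$ between two chords, using corridors and flat pieces. Let $\omega=\int|\tilde kd_{\tilde z}-kd_z|\,dt$. The final motion changes by $e^Y$, where $Y=\int\Ad_g(\tilde kX(\tilde z)-kX(z))\,dt+O(\omega^2)$. We correct this in a fixed bent corridor elsewhere in $U$ by Lemma~\ref{compensate}. Minimality gives
\begin{equation}\label{star}
\int\Big(\tilde k\,m[d_{\tilde z}]-\frac{\tilde k^2}{2\Lambda(\tilde z,\tilde v)}\Big)dt\le\int\Big(k\mu-\frac{k^2}{2\Lambda(z,v)}\Big)dt+C\omega^2 .
\end{equation}

\smallskip\noindent{\em Step 2: a tangential ruling has $\mu=0$.} Suppose that $s_A=0$ and $\mu\ne0$ at a ruling $z_0=z(t_0)$, with $t_0$ small. Then $A$ is not straight, and $s_B>0$ by \eqref{key}. Within this step we reverse $t$, $a$, $b$, and $\nu$ if necessary, so that $A'(a_0)$ points towards $B(b_0)$. Later rulings do not cross $L(z_0)$, so $A$ lies on the side $d_{z_0}\ge0$. By \eqref{dd}, at $z_0$,
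$$
\partial_as_A=A''\cdot\nu>0,\qquad\partial_bs_A=-s_B/l<0,\qquad\partial_al=-1,\qquad\partial_ad_z=0 .
$$
Thus the chords near $z_0$ with $s_A>0$ lie in $S$ and satisfy $\partial_a\Lambda\ge c\Lambda$.

In each gap we now move first in $a$ and then in $b$. No later ruling starts at $A(a_0)$, since it would have $s_A<0$. No earlier ruling ends at $B(b_0)$, since it would start where $d_{z_0}<0$. Hence, near $t_0$, the function $s_A(z(t))$ is non-negative, and it is positive inside the gaps and the families, whose union is dense. We can therefore choose compact sets $E_1<t_0<E_2$ of positive measure, on which $s_A>0$, with $\dot s_A<0$ on $E_1$ and $\dot s_A>0$ on $E_2$. Then $v_b\ge c$ on $E_1$ and $v_a\ge c$ on $E_2$. Once $E_1$ is fixed, $E_2$ can be taken arbitrarily close to $t_0$.

For small $\delta$ take $E_i^\delta\subset E_i$ with $|E_1^\delta|=\int_{E_2^\delta}v_a\,dt=\delta$. On $E_1^\delta$ set $\tilde v_a=v_a+1$ and $\tilde k=\mu\Lambda(\tilde z,\tilde v)$. On $E_2^\delta$ set $\tilde v_a=\tilde k=0$. Leave the controls otherwise unchanged. Then $\tilde z=z+(\zeta,0)$ with $0\le\zeta\le\delta$, the new chords are transversal, and $\omega=O(\delta)$.

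We compare the two integrals in \eqref{star}. On $E_1^\delta$ the new one gains at least $c'\delta$, with $c'>0$ depending on $E_1$, because $\Lambda$ is strictly increasing in $v_a$. On $E_2^\delta$ it loses at most $C\delta\sup_{E_2}\Lambda$. This is less than $c'\delta/2$ if $E_2$ is close to $t_0$, because $s_A\to0$. Elsewhere the integrand increases by at least $|k|\zeta\,(c|\mu|-C\sup s_A)\ge0$. This contradicts \eqref{star}.

\smallskip\noindent{\em Step 3: reduction to two cases.} A transversal ruling lies in a family, because a short piece of the path around it spans a corridor. Suppose we know that the rulings with $\mu=0$ and $t$ small are transversal. By Step~2 all rulings with $t$ small are then transversal. Their times form an open and closed set, so they form a single family. In particular, it suffices to prove that $\mu\ne0$ on all rulings with $t$ small.

By \eqref{frozen} this holds whenever $|\mu_0|\asymp M>0$, for instance if $\mu_0(0)\ne0$. If $\mu_0(0)=0$, then
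$$
m(0)[d]=-c_1d(A(0))-c_2d(B(0)),\qquad\mu_0=\frac{c_1u+c_2w}{\sqrt{1+\theta^2}} .
$$
Here $(c_1,c_2)\ne0$, since otherwise $k\equiv0$ near $0$ by \eqref{frozen}. If $c_1c_2>0$, then $|\mu_0|\asymp h\asymp M$. If $c_1c_2=0$, we may assume that $c_2=0$, and then $|\mu_0|\asymp M$ in each of the following situations:
\begin{itemize}
\item $A$ is transversal to the $x_1$-axis, because then $|u|\asymp a$;
\item $A'(0)=-e_1$, because then the rulings pass over the origin, so $u$ is positive and increasing;
\item $A(a)=ae_1$, because then $|u|=\theta a\asymp ha$.
\end{itemize}
Two cases remain. In each we assume that zeros of $\mu$ on rulings accumulate at $t=0$. Once the rulings are known to form one family, we write $I_A=\int_0^tV_A=u+o(h)$ and $I_B=\int_0^tV_B=w+o(h)$.

\smallskip\noindent{\em Step 4: the case $c_1c_2<0$.} By \eqref{frozen}, $\mu=c_1u+c_2w+o(h)$. At a zero we have $u\asymp w\asymp h$, so the ruling is transversal by \eqref{key}. Thus there is a single family. Put $\pi_A=\lambda_a/s_A$ and $\pi_B=\lambda_b/s_B$. By \eqref{lam},
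$$
\mu^2\le C(\pi_A+\pi_B),\qquad\min\{\pi_A,\pi_B\}\le C\mu^2,\qquad\pi_AV_A+\pi_BV_B=\tfrac12\mu^2\Lambda .
$$
The functions $\hat\alpha=\alpha/s_A$ and $\hat\beta=\beta/s_B$ are Lipschitz by \eqref{dd}, and equal $c_1$ and $c_2$ at $t=0$. Equation \eqref{adj} reads
$$
s_A\dot\pi_A=k\alpha-\pi_Av_b\,\partial_bs_A+\pi_Bv_b\,\partial_as_B+O(\mu^2\Lambda).
$$
Since $|\partial_bs_A|\le Cs_B$ and $|\partial_as_B|\le Cs_A$, we get
\begin{equation}\label{pi}
|\dot\pi_A-k\hat\alpha|\le C(\pi_A+\pi_B)(1+\dot h/s_A),
\end{equation}
and likewise for $\pi_B$.

Let $\tau$ be a zero, $\delta=h(\tau)$, and say $\pi_B(\tau)=0$. Consider the interval before $\tau$ where $I_A\ge I_A(\tau)/2$. On it, $\int\pi_AV_A\le C\delta^3$, so $\pi_A\le C\delta^2$ at some time. Also $\int|k|\le C\delta^2$, and $\int\dot h/s_A\le C$ by \eqref{key}. Finally $\pi_B\le\pi_A$ whenever $\pi_A>C\delta^2$. Hence \eqref{pi} gives $\pi_A(\tau)\le C\delta^2$. So $N=|\hat\beta|\pi_A+|\hat\alpha|\pi_B$ satisfies $N(\tau)\le C_0\delta^2$, with $C_0$ independent of $\tau$.

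Now go forward from $\tau$. As long as $I_A,I_B\ge\eta h$, the terms containing $k$ cancel and $\dot N\le C_\eta N(1+h^{-\vartheta}\dot h)$. So $N\le2C_0\delta^2$ and $|\mu|\le C\delta$, provided $t\le t_\eta$ for a time $t_\eta>0$ independent of $\tau$. But $\mu=c_1I_A+c_2I_B+o(h)$ and $I_A,I_B\ge c\delta$. Thus $I_A\asymp I_B$, with constants independent of $\eta$. If $\eta$ was chosen small, the condition $I_A,I_B\ge\eta h$ therefore persists up to $t_\eta$. Letting $\tau\to0$ we find $\mu\equiv0$ on $(0,t_\eta)$, a contradiction.

\smallskip\noindent{\em Step 5: the case where $c_2=0$, $A'(0)=e_1$, and $A$ is curved.} Now $A$ is the graph of a function $f(\xi)=\kappa\xi^n+O(\xi^{n+1})$ with $\kappa>0$ and $n\ge2$, and $u=f(\xi)-\theta\xi$. From $h>0$ and $s_A\ge0$ we get $-C\xi^n\le\theta\le f'(\xi)$. Hence $M\le C\xi^n$, and \eqref{frozen} and \eqref{dd} give
$$
\mu=c_1u+o(\xi^n),\qquad\alpha\sim c_1s_A,\qquad\beta\sim-c_1s_B\xi/l_0 .
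$$
At a zero of $\mu$ we have $\theta\sim\kappa\xi^{n-1}$. So $s_A>0$, and $s_B>0$ because $w\sim h$. Again there is a single family, and the zeros are sign changes. As $\beta/c_1<0$, Lemma~\ref{zeros} shows that $\lambda_a(\tau)=0$ at each zero $\tau$ where $\mu/c_1$ increases.

Let $\tau\to0$ through such zeros. Put $\rho=\xi(\tau)$ and $\Theta=\theta(\tau)\sim\kappa\rho^{n-1}$. On $[0,\tau]$ use the increasing variables $\chi=\xi/\rho$ and $\sigma=I_B/(l_0\Theta)$. Since $I_A=O(\rho\Theta)$, we have $\sigma=\theta/\Theta+o(1)$ and
$$
\mu=c_1\rho\Theta\,(F+o(1)),\qquad F=\chi^n-\sigma\chi .
$$
Along a subsequence $\chi$ converges a.e.\ to a non-decreasing function of $\sigma\in[0,1]$, with $\sigma\le n\chi^{n-1}$. We keep the names $\chi$ and $F$ for the limits. Set
$$
D=\frac{\Theta}{Q_2(e_2\otimes e_2)\,|\log\rho|},\qquad K=c_1^2\rho^2\Theta^2D .
$$
Bound $\M$ by its tangent plane at $(\rho,1)$ and use \eqref{logs}. This gives $\Lambda\,dt\le D\,d\sigma$, up to a measure of mass $o(D)$. So, for every interval $J$,
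\begin{equation}\label{upper}
\int_{\{\sigma\in J\}}\mu^2\Lambda\,dt\le K\Big(\int_JF^2\,d\sigma+o(1)\Big).
\end{equation}

For a lower bound, fix a small $\eta$. Consider the competitor that is flat from a very early ruling up to the chord with $(\xi,\theta)=((1-\eta)\rho,\eta\Theta)$, and then moves linearly in $(\xi,\theta)$ to $(\rho,\Theta)$, with $\tilde k=\mu_0\Lambda$. Its chords lie in $U$ and are transversal: at $A$ because $f$ is convex and $\theta<f'(\xi)$, and at $B$ as in \eqref{key}. They have $V_A/V_B\asymp\eta\rho$, so $\Lambda\,dt\sim D\,d\theta/\Theta$. Moreover $\omega=O(\rho\Theta D)$, so $\omega^2=o(K)$. Using \eqref{star} and then letting $\eta\to0$, we get
\begin{equation}\label{lower}
\int_0^\tau\mu^2\Lambda\,dt\ge K\Big(\int_0^1(1-\sigma)^2\,d\sigma-o(1)\Big)=K\big(\tfrac13-o(1)\big).
\end{equation}
Hence $\int_0^1F^2\ge1/3$. The function $\phi=F+\sigma=\chi^n+\sigma(1-\chi)$ takes values in $(0,1]$ for $\sigma>0$. It is non-decreasing because $\sigma\le n\chi^{n-1}$. By Chebyshev's inequality $\int2\sigma\phi\ge\int\phi$, so
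$$
\frac13\le\int_0^1(\phi-\sigma)^2\,d\sigma\le\frac13-\int_0^1\phi(1-\phi)\,d\sigma .
$$
Thus $\phi=1$, that is, $\chi=1$ and $F=1-\sigma$.

Consider the final interval of times where $\sigma\ge1/2$. By \eqref{upper} and \eqref{lower}, $\int\mu^2\Lambda\sim K/24$ on it. There we have $\alpha/c_1\asymp s_A\asymp\Theta$ and $-o(\rho\Theta)\le\mu/c_1\le C\rho\Theta$. Hence $\mu\alpha\ge c\mu^2/\rho-o(\rho\Theta^2)$, and $\int k\alpha\ge cK/\rho$. Also $\partial_a\Lambda\ge-C\Lambda$, because $\partial_as_A\ge-Cs_A$ by the convexity of $f$, and $|\partial_as_B|\le Cs_A\le Cs_B$ by \eqref{key}. Integrating \eqref{adj} over this interval, and using $\lambda_a\ge0$, we obtain
$$
0=\lambda_a(\tau)\ge cK/\rho-CK>0 .
$$
This contradiction completes the proof.
\end{proof}

\end{document}
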